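\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\cH}{\mathcal H^{n-1}}
\DeclareMathOperator{\osc}{osc}

\title[Limits of bi-Sobolev homeomorphisms]{A short proof of differentiability and invertibility almost everywhere for limits of bi-Sobolev homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dole\v{z}alov\'a and Molchanova proved that if homeomorphisms converge weakly in $W^{1,n-1}$, their inverses converge weakly in $W^{1,p}$ with $p>n-1$, and all Jacobians are positive, then the two limits are differentiable and mutually inverse almost everywhere. We give a short proof which treats both limits by one argument and uses neither the topological degree nor the (INV) condition. It also shows that differentiability requires no assumption on the Jacobians.
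\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega,\Omega'\subset\rn$, $n\geq2$, be bounded domains. By theorems of Cesari \cite{Ces} and Calder\'on \cite{Cal}, mappings of class $W^{1,p}$ with $p>n$ have a classical differential almost everywhere. For homeomorphisms, $p>n-1$ suffices (V\"ais\"al\"a \cite{Vai}), and in the plane so does $p=1$ (Gehring and Lehto \cite{GL}). For $n\geq3$ the exponent $n-1$ is not enough, even when the inverse also lies in $W^{1,n-1}$ \cite{CHM}, but Tengvall \cite{Ten} showed that an integrable inner distortion restores differentiability.

A weak limit of homeomorphisms need not be continuous or injective. Injectivity almost everywhere of such limits is studied in \cite{BHM,BHZ,MV}. Their differentiability in the borderline space $W^{1,n-1}$ was treated by Dole\v{z}alov\'a and Molchanova \cite{DM}, who attach to a homeomorphism $f\colon\Omega\to\Omega'$ the energy
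\[
 \mathcal E(f):=\int_\Omega|Df|^{n-1}\,dx+\int_{\Omega'}|Df^{-1}|^p\,dy
\]
and prove the following theorem. We write $J_f=\det Df$.

\begin{thm}[{\cite[Theorem 1.1]{DM}}]\label{thm:DM}
Let $p>n-1$, and let $f_k\in W^{1,n-1}(\Omega,\rn)$ be homeomorphisms of $\overline\Omega$ onto $\overline{\Omega'}$ with $J_{f_k}>0$ a.e.\ and $\sup_k\mathcal E(f_k)<\infty$. Suppose that $f_k\rightharpoonup f$ in $W^{1,n-1}(\Omega,\rn)$ and $f_k^{-1}\rightharpoonup h$ in $W^{1,p}(\Omega',\rn)$, where $J_f>0$ and $J_h>0$ a.e. Then $h\circ f=\mathrm{id}$ a.e.\ in $\Omega$, $f\circ h=\mathrm{id}$ a.e.\ in $\Omega'$, and $f$ and $h$ are differentiable a.e.
\end{thm}

As in \cite{DM}, differentiability refers to suitable representatives, and it is part of the setting that $f_k$ maps $\Omega$ onto $\Omega'$ (see the definition of $\mathcal E$ and the proof of Lemma~3.1 there). The boundaries of the domains are arbitrary and may have positive measure.

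The proof in \cite{DM} starts from the (INV) condition of M\"uller and Spector \cite{MS} and from the fine properties and a.e.-injectivity of $h$ established in \cite{BHM,MS}. A degree argument shows that $f$ is continuous relative to a set of full measure. An inverse function theorem gives differentiability relative to that set, and a further argument removes the restriction.

We avoid these steps by working with the homeomorphisms themselves. The tools are Morrey's inequality, Stepanov's theorem, and compactness and differentiation of measures. They give the following more general statement, from which Theorem~\ref{thm:DM} is deduced in Section~\ref{sec:proofs}.

\begin{thm}\label{thm:main}
Let $p>n-1$, and let $f_k$ be homeomorphisms of $\Omega$ onto $\Omega'$ whose inverses $h_k$ are bounded in $W^{1,p}(\Omega',\rn)$. Suppose that $f_k\to f$ a.e.\ in $\Omega$ and $h_k\to h$ a.e.\ in $\Omega'$. Then $f$ and $h$ have representatives which are differentiable a.e.\ and satisfy
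\begin{enumerate}
\item[(i)] $f(x)\in\Omega'$ and $h(f(x))=x$ for a.e.\ $x\in\Omega$ with $J_f(x)\neq0$,
\item[(ii)] $h(y)\in\Omega$ and $f(h(y))=y$ for a.e.\ $y\in\Omega'$ with $J_h(y)\neq0$.
\end{enumerate}
\end{thm}

The proof rests on two observations. First, $f_k$ and $h_k$ obey oscillation estimates of the same form, with measures of bounded mass on the right-hand side. Second, if Stepanov's theorem is applied to the upper and lower limits of such a sequence, it yields differentiability and invertibility together.

The ingredients have earlier sources. The estimate for $h_k$ is the classical one for monotone mappings, compare \cite[Theorem 2.24]{HK} and \cite[Lemma 2.3]{DM}. The estimate for $f_k$ is a variant of Onninen's \cite[Lemma 2.1]{Onn}, and its use for the differentiability of a single homeomorphism is recalled in the introduction of \cite{DM}. We prove both below. The upper and lower limits are the half-relaxed limits of Barles and Perthame \cite{BP}. Squeezing a function between two a.e.\ differentiable ones is the idea of Mal\'y's proof of Stepanov's theorem \cite{Mal}.

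\section{Preliminaries}

We write $B(a,r)$ for an open ball, $S(a,r)$ for its boundary, and $\osc_E g$ for the diameter of $g(E)$. The coordinates of a mapping $g$ are $g^1,\dots,g^n$. Inequalities, suprema and upper or lower limits of vectors are understood coordinatewise. Constants $C$ depend only on $n$ and $p$.

\subsection{Classical tools}\

\emph{Morrey's inequality} (see \cite[Section 4.5]{EG} and \cite[Lemma 2.19]{HK}). If $\Sigma\subset\rn$ is an $(n-1)$-dimensional sphere or flat disc, $p>n-1$, and $u\in W^{1,p}(\Sigma)$ is continuous, then
\begin{equation}\label{eq:morrey}
 \osc_\Sigma u\leq C\,\cH(\Sigma)^{\frac1{n-1}-\frac1p}\Bigl(\int_\Sigma|Du|^p\,d\cH\Bigr)^{\frac1p}.
\end{equation}
A continuous $W^{1,p}$ function of $n$ variables is of class $W^{1,p}$ on almost every member of a family of concentric spheres or parallel hyperplanes, so \eqref{eq:morrey} applies there.

\emph{Stepanov's theorem} \cite[3.1.9]{Fed}. A mapping $g$ on an open subset of $\rn$ is differentiable at almost every point $a$ at which $|g(z)-g(a)|=O(|z-a|)$ as $z\to a$.

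\emph{Measures} \cite[Sections 1.6 and 1.9]{EG}. A sequence of Borel measures $\mu_k$ on $\rn$ with bounded total masses has a subsequence converging weakly$^*$ to a finite measure $\mu$. Along this subsequence,
\begin{equation}\label{eq:measures}
 \limsup_{k\to\infty}\mu_k(B(a,r))\leq\mu\bigl(\overline{B(a,r)}\bigr)=O(r^n)\quad\text{as }r\to0,\quad\text{for a.e.\ }a\in\rn.
\end{equation}

\subsection{Oscillation estimates}

\begin{lemma}\label{lem:osc}
Let $f$ be a homeomorphism of $\Omega$ onto $\Omega'$ with inverse $h\in W^{1,p}(\Omega',\rn)$, $p>n-1$, and put $w:=1+|Dh|^p$. If $\overline{B(y,2r)}\subset\Omega'$ and $\overline{B(x,2r)}\subset\Omega$, respectively, then
\[
 \osc_{B(y,r)}h\leq Cr^{1-n}\int_{B(y,2r)}w
 \qquad\text{and}\qquad
 \osc_{B(x,r)}f\leq Cr^{1-n}\int_{f(B(x,2r))}w.
\]
\end{lemma}

\begin{proof}
It suffices to estimate each coordinate. Since $h$ is open, $h^i$ attains its extrema over a closed ball on the boundary. Hence \eqref{eq:morrey} and the inequality $s^{1/p}\leq1+s$ give, for a.e.\ $t\in(r,2r)$,
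\[
 \osc_{B(y,r)}h^i\leq\osc_{S(y,t)}h^i
 \leq Ct\Bigl(t^{1-n}\int_{S(y,t)}|Dh|^p\Bigr)^{\frac1p}
 \leq Cr^{2-n}\int_{S(y,t)}w.
\]
Integration over $t\in(r,2r)$ proves the first estimate.

For the second, put $G:=f(B(x,2r))$, and let $u:=2r-|h-x|$ on $G$ and $u:=0$ on $\rn\setminus G$. On $\Omega'$ we have $u=\max\{2r-|h-x|,0\}$, and $\overline G$ is a compact subset of $\Omega'$. Thus $u$ is continuous, $u\in W^{1,p}(\rn)$, and $|Du|\leq|Dh|\chi_G$ a.e.

Let $H_t$ be the hyperplane on which the $i$-th coordinate equals $t$, and let $G_t:=G\cap H_t$. If $t$ belongs to $I:=f^i(B(x,r))$, then $H_t$ contains a point where $u>r$. The disc in $H_t$ centred at this point and of area $2\cH(G_t)$ also contains a zero of $u$. Applying \eqref{eq:morrey} to this disc, we get for a.e.\ $t\in I$
\[
 r\leq C\,\cH(G_t)^{\frac1{n-1}-\frac1p}\Bigl(\int_{G_t}|Dh|^p\Bigr)^{\frac1p}
 \leq C\Bigl(\int_{G_t}w\Bigr)^{\frac1{n-1}}.
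\]
Raise this to the power $n-1$ and integrate over $I$, which is an interval of length $\osc_{B(x,r)}f^i$. The result is $r^{n-1}\osc_{B(x,r)}f^i\leq C\int_Gw$.
\end{proof}

\subsection{Upper and lower limits}

Here and in Sections~\ref{sec:inv} and~\ref{sec:diff}, $U,V\subset\rn$ are bounded domains and $g_k$ are homeomorphisms of $U$ onto $V$. For $z\in U$ put
\[
 g^+(z):=\lim_{j\to\infty}\,\sup\{g_k(z'):k\geq j,\ z'\in U\cap B(z,1/j)\},
\]
and define $g^-(z)$ likewise with the infimum. The coordinates of $g^\pm$ are bounded and semicontinuous, and
\begin{equation}\label{eq:squeeze}
 g^-\leq\liminf_{k\to\infty}g_k\leq\limsup_{k\to\infty}g_k\leq g^+\quad\text{everywhere in }U.
\end{equation}

\begin{definition}
We call $a\in U$ a \emph{good point} of $\{g_k\}$, with value $b$ and derivative $A$, if $g^+$ and $g^-$ are differentiable at $a$ with $g^+(a)=g^-(a)=b$ and $Dg^+(a)=Dg^-(a)=A$.
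\end{definition}

By \eqref{eq:squeeze}, at such a point $g_k(a)\to b$, and the mapping $\limsup_kg_k$ is differentiable at $a$ with derivative $A$.

\section{Invertibility}\label{sec:inv}

\begin{lemma}\label{lem:inv}
Let $a$ be a good point of $\{g_k\}$ with value $b$ and invertible derivative $A$. Then $b\in V$ and $g_k^{-1}(b)\to a$.
\end{lemma}

\begin{proof}
Write $g^\pm(z)=b+A(z-a)+e^\pm(z)$, where $e^\pm(z)=o(|z-a|)$. The relation
\begin{equation}\label{eq:between}
 g^-(z)\leq b\leq g^+(z)
\end{equation}
implies $|A(z-a)|\leq|e^+(z)|+|e^-(z)|$. Since $A$ is invertible, for every sufficiently small $r>0$ we have $\overline{B(a,r)}\subset U$ and no $z\in S(a,r)$ satisfies \eqref{eq:between}. Both assertions follow once we show, for each such $r$, that $b\in g_k(B(a,r))$ for all large $k$.

Suppose this fails for infinitely many $k$. For these $k$, the segment from $g_k(a)$ to $b$ meets the boundary of $g_k(B(a,r))$, so it contains a point $g_k(z_k)$ with $z_k\in S(a,r)$. As $g_k(a)\to b$, also $g_k(z_k)\to b$. By the definition of $g^\pm$, any cluster point $z\in S(a,r)$ of $\{z_k\}$ satisfies \eqref{eq:between}, a contradiction.
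\end{proof}

\section{Differentiability}\label{sec:diff}

\begin{lemma}\label{lem:diff}
Suppose that for a.e.\ $a\in U$ the sequence $\{g_k(a)\}$ converges and
\begin{equation}\label{eq:lip}
 \limsup_{k\to\infty}\,\osc_{B(a,r)}g_k=O(r)\quad\text{as }r\to0.
\end{equation}
Then almost every point of $U$ is a good point of $\{g_k\}$.
\end{lemma}

\begin{proof}
If $g_k(a)\to b$ and \eqref{eq:lip} holds, then $\limsup_k\sup_{B(a,r)}|g_k-b|=O(r)$, and therefore $\sup_{B(a,r)}|g^\pm-b|=O(r)$. This means that
\[
 g^+(a)=g^-(a)=b\qquad\text{and}\qquad|g^\pm(z)-g^\pm(a)|=O(|z-a|).
\]
By Stepanov's theorem, $g^+$ and $g^-$ are differentiable at almost every such $a$. Each coordinate of $g^+-g^-$ is nonnegative and vanishes at $a$, so $Dg^+(a)=Dg^-(a)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:DM}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Borel measures
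\[
 \mu_k(E):=\int_{f_k(E\cap\Omega)}(1+|Dh_k|^p)\,dy,\qquad
 \nu_k(E):=\int_{E\cap\Omega'}(1+|Dh_k|^p)\,dy
\]
have bounded total masses. Pass to a subsequence along which both satisfy \eqref{eq:measures}. By Lemma~\ref{lem:osc}, $\{f_k\}$ and $\{h_k\}$ then satisfy \eqref{eq:lip} almost everywhere. By Lemma~\ref{lem:diff}, almost every point of $\Omega$ is good for $\{f_k\}$ and almost every point of $\Omega'$ is good for $\{h_k\}$.

Choose the everywhere defined representatives
\[
 f:=\limsup_{k\to\infty}f_k,\qquad h:=\limsup_{k\to\infty}h_k.
\]
They are differentiable at the good points, hence a.e. If $x$ is good for $\{f_k\}$ and $J_f(x)\neq0$, then Lemma~\ref{lem:inv} gives $f(x)\in\Omega'$ and $h_k(f(x))\to x$, so $h(f(x))=x$. This is (i). The same lemma applied to $\{h_k\}$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DM}]
The inverses $f_k^{-1}$ are bounded in $W^{1,p}(\Omega',\rn)$. By the Rellich theorem on balls, $f_k\to f$ and $f_k^{-1}\to h$ in $L^1_{\rm loc}$, and hence a.e.\ along a subsequence. Thus Theorem~\ref{thm:main} applies. The classical derivatives of the representatives it provides agree a.e.\ with the weak derivatives \cite[Section 6.1]{EG}. Their Jacobians are therefore nonzero a.e., and (i) and (ii) give the two identities.
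\end{proof}

\begin{remark}
The identities in Theorem~\ref{thm:DM} hold for all representatives. Indeed, by the area formula \cite[Section A.8]{HK}, preimages of null sets under a Sobolev mapping with a.e.\ nonzero Jacobian are null. Changing $f$ and $h$ on null sets thus affects $h\circ f$ and $f\circ h$ only on null sets.

Differentiability also passes to the representative $\tilde f(z)=\limsup_{\rho\to0}|B(z,\rho)|^{-1}\int_{B(z,\rho)}f$ used in \cite{DM}. If $|f^i(z)-f^i(a)-Df^i(a)(z-a)|\leq\varepsilon|z-a|$ on an open ball about $a$, then averaging gives the same inequality there with $\tilde f^i(z)$ in place of $f^i(z)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP}
G.~Barles and B.~Perthame.
Discontinuous solutions of deterministic optimal stopping time problems.
\emph{RAIRO Mod\'el. Math. Anal. Num\'er.}, 21:557--579, 1987.

\bibitem{BHM}
O.~Bouchala, S.~Hencl, and A.~Molchanova.
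Injectivity almost everywhere for weak limits of Sobolev homeomorphisms.
\emph{J. Funct. Anal.}, 279(7):108658, 2020.

\bibitem{BHZ}
O.~Bouchala, S.~Hencl, and Z.~Zhu.
Weak limits of Sobolev homeomorphisms are one to one.
arXiv:2409.01260, 2024.

\bibitem{Cal}
A.~P. Calder\'on.
On the differentiability of absolutely continuous functions.
\emph{Riv. Mat. Univ. Parma}, 2:203--213, 1951.

\bibitem{Ces}
L.~Cesari.
Sulle funzioni assolutamente continue in due variabili.
\emph{Ann. Scuola Norm. Super. Pisa Cl. Sci. (2)}, 10:91--101, 1941.

\bibitem{CHM}
M.~Cs\"ornyei, S.~Hencl, and J.~Mal\'y.
Homeomorphisms in the Sobolev space $W^{1,n-1}$.
\emph{J. Reine Angew. Math.}, 644:221--235, 2010.

\bibitem{DM}
A.~Dole\v{z}alov\'a and A.~Molchanova.
Differentiability almost everywhere of weak limits of bi-Sobolev homeomorphisms.
\emph{Pure Appl. Funct. Anal.}, 9(2):427--440, 2024. Statement numbers refer to arXiv:2302.07578.

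\bibitem{EG}
L.~C. Evans and R.~F. Gariepy.
\emph{Measure theory and fine properties of functions}.
CRC Press, 1992.

\bibitem{Fed}
H.~Federer.
\emph{Geometric measure theory}.
Springer, 1969.

\bibitem{GL}
F.~W. Gehring and O.~Lehto.
On the total differentiability of functions of a complex variable.
\emph{Ann. Acad. Sci. Fenn. Ser. A I}, 272, 1959.

\bibitem{HK}
S.~Hencl and P.~Koskela.
\emph{Lectures on mappings of finite distortion}.
Lecture Notes in Mathematics 2096. Springer, 2014.

\bibitem{Mal}
J.~Mal\'y.
A simple proof of the Stepanov theorem on differentiability almost everywhere.
\emph{Exposition. Math.}, 17:59--61, 1999.

\bibitem{MV}
A.~Molchanova and S.~Vodop$'$yanov.
Injectivity almost everywhere and mappings with finite distortion in nonlinear elasticity.
\emph{Calc. Var. Partial Differential Equations}, 59(1):Paper No.~17, 2020.

\bibitem{MS}
S.~M\"uller and S.~Spector.
An existence theory for nonlinear elasticity that allows for cavitation.
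\emph{Arch. Ration. Mech. Anal.}, 131(1):1--66, 1995.

\bibitem{Onn}
J.~Onninen.
Regularity of the inverse of spatial mappings with finite distortion.
\emph{Calc. Var. Partial Differential Equations}, 26(3):331--341, 2006.

\bibitem{Ten}
V.~Tengvall.
Differentiability in the Sobolev space $W^{1,n-1}$.
\emph{Calc. Var. Partial Differential Equations}, 51(1--2):381--399, 2014.

\bibitem{Vai}
J.~V\"ais\"al\"a.
Two new characterizations for quasiconformality.
\emph{Ann. Acad. Sci. Fenn. Ser. A I}, 362, 1965.

\end{thebibliography}

\end{document}
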